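# Multiscaling of Heterogeneous Elastic Lines: Finite-Time Distribution and Floating Segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a thermally driven elastic line whose spring constants are independent, with density $\mu k^{\mu-1}$ on $(0,1)$. For $\mu<1$, its anomalous roughening has been explained by rare jumps with a cutoff at size $t^\beta$. This gives a local roughness exponent $1/q$ for all moments of order $q>2\mu$. We prove that the cutoff is only a crossover, and that this exponent is incorrect for $q>2+4\mu$. Beyond the crossover, the sample to sample fluctuations come from short segments floating between two weak springs. We obtain their asymptotic tail exactly for every $\mu>0$. It contains two new power laws, which for $\mu<1$ produce multiscaling transitions at $q=2+4\mu$ and $q=4+4\mu$. We determine all positive moments up to constant factors, uniformly in distance, time and system size. We also derive the exact amplitudes of the high moments and of the late-time growth of a finite line, and the limit law of the largest jump in a single sample.

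## I. Introduction

An elastic line with a frozen stiffness $k(x)$, driven by white noise $\eta$, obeys the heterogeneous Edwards–Wilkinson (EW) equation [1,2]
$$\partial_t h=\partial_x[k(x)\,\partial_x h]+\eta .\tag{1}$$
A flat line roughens over a length $\ell(t)=t^{1/z}$ and reaches typical heights $t^\beta=\ell(t)^\zeta$. Finer information is contained in the moments $S_q(x,t)=\overline{\langle|h(x,t)-h(0,t)|^q\rangle}$, where brackets and overline denote the thermal and disorder averages. Standard scaling means $S_q\sim x^{q\zeta}$ for $x\ll\ell(t)$. Many interfaces instead show anomalous scaling and multiscaling [3]:
$$S_q^{1/q}\sim\begin{cases}t^\beta, & x\gg\ell(t),\\ x^{\zeta_{\rm loc}(q)}\,\ell(t)^{\zeta-\zeta_{\rm loc}(q)}, & x\ll\ell(t).\end{cases}\tag{2}$$

López, Rodríguez and Cuerno [2,4] found this behaviour for $q=2$ in model (1), when the density of $k$ behaves as $k^{\mu-1}$ with $\mu<1$. The exponents are
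$$\zeta=\frac1{2\mu},\qquad z=\frac{1+\mu}{\mu},\qquad \beta=\frac1{2(1+\mu)}.\tag{3}$$
For $\mu>1$ they take the EW values $1/2$, $2$ and $1/4$.

Bernard, Le Doussal, Rosso and Texier [5] computed the equilibrium distribution of the thermal variance $G$ of a height difference, and traced the anomaly to jumps at weak springs. At finite time they argued, with numerical support, that the power-law distribution of $G$ is cut off at $t^{2\beta}$. They deduced
$$S_q\sim \frac{x}{\ell(t)}\,t^{q\beta},\qquad \zeta_{\rm loc}(q)=\frac1q\qquad\text{for all }q>2\mu .\tag{4}$$
By a matching argument, they also predicted that averages on a finite line can grow forever, because one or two weak springs can detach a part of it. Later work includes the thesis [6], the spectral analysis [7], and an application of the typical versus rare decomposition to faceted interfaces [8]. To our knowledge, the finite-time distribution of $G$ has not been derived.

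The operator in (1) also generates a random walk among random barriers, whose spectral density and low-frequency resolvent are classical [9]. Heat kernel fluctuations in the related trap model are studied in [10]. Fontes and Mathieu [11] showed that a site surrounded by weak bonds can dominate the averaged return probability on $\mathbb Z^d$.

That mechanism already shows that (4) cannot hold for every $q$. With probability $t^{-2\mu}$, both springs of a monomer are weaker than $1/t$. The monomer then diffuses almost freely, so $S_q\gtrsim t^{q/2-2\mu}$. This exceeds (4) when $q>2+4\mu$.

In this paper we sum the contributions of such floating segments of all lengths, and prove that the other configurations are negligible in the tail. For $\mu<1$ the result is
$$\zeta_{\rm loc}(q)=\begin{cases}1/(2\mu), & q<2\mu,\\ 1/q, & 2\mu<q<2+4\mu,\\ (2+2\mu)/q-1/2, & 2+4\mu<q<4+4\mu,\\ 0,& q>4+4\mu.\end{cases}\tag{5}$$
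In the last range the form (2) itself fails, since $\beta$ must be replaced by $1/2-2\mu/q$.

Section II defines the model and states the results. Section III gives inequalities valid in every sample. Section IV uses them to obtain the distribution of $G$. Section V treats the moments and the largest jump, and Section VI compares with earlier work. Appendix A contains estimates on sums of Pareto variables.

## II. Model and observables

We use the discrete model of [5]:
$$\partial_t h_j=-k_j(h_j-h_{j-1})-k_{j+1}(h_j-h_{j+1})+\eta_j\equiv-(\Lambda h)_j+\eta_j,\tag{6}$$
with $h_j(0)=0$ and Gaussian noise $\langle\eta_j(t)\eta_{j'}(t')\rangle=2\delta_{jj'}\delta(t-t')$. The inverse spring constants $X_j=1/k_j$ are independent, with $\mathbb P(X_j>u)=u^{-\mu}$ for $u\ge1$. We consider three geometries:

- the *infinite* case, $j\in\mathbb Z$, for which we set $L=\infty$;
- the *fixed* case, with mobile sites $1,\dots,L$ and pinned sites $h_0=h_{L+1}=0$;
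- the *free* case, with mobile sites $1,\dots,L$, a pinned site $h_0=0$, and $k_{L+1}=0$.

For two sites $i$ and $i'=i+x$, one of which may be pinned, the observables are
$$G=G_i(x,t)=\langle(h_{i'}-h_i)^2\rangle,\qquad D=\frac1L\sum_{j=1}^L\langle h_j^2\rangle .\tag{7}$$
Throughout, $t\ge1$ and $x\ge 1$. In the fixed case we also assume $x\le(L+1)/2$. Thermal fluctuations are Gaussian, so
$$S_q=2^{p}\,\pi^{-1/2}\,\Gamma(p+\tfrac12)\;\overline{G^p},\qquad p=q/2 .$$

We write $f\asymp f'$ when the ratio lies between two positive constants that depend only on $\mu$ and $p$. Such constants are denoted $c$ and $C$. We write $f\simeq f'$ when the ratio tends to one.

### A. Crossover scale and segments

Let $\xi_r$ be a sum of $r$ independent copies of $X$, and let $\Phi_r(g)=\mathbb P(\xi_r>g)$. For a level $g>0$, define
$$n=\min\Big(\frac tg,L\Big),\quad m(g)=\overline{\min(X,g)},\quad \varepsilon(g)=\frac{n\,m(g)}g,\quad U(g)=\min(x,n)\,n\,g^{-2\mu}.\tag{8}$$
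Up to a constant, $n$ is the largest length of a segment that can acquire a variance $g$ by free diffusion. The parameter $\varepsilon$ compares the internal fluctuations of this segment with $g$.

The *crossover scale* $g_*\in[1,t]$ is defined by $\varepsilon(g_*)=1$. For $g\ge1$, one has $m(g)=(g^{1-\mu}-\mu)/(1-\mu)$, or $1+\ln g$ if $\mu=1$. Hence, for $g,K\ge 1$,
$$ng^{-\mu}\le\varepsilon(g),\qquad \varepsilon(Kg)\le CK^{-\min(\mu,1/2)}\varepsilon(g).$$
Thus $\varepsilon$ is small for $g\gg g_*$ and large for $1\le g\ll g_*$. For $\mu\neq1$, we have $g_*\asymp\min(t^{2\beta},L^{2\zeta})$.

A segment $B=[j_1,j_2]$ of mobile sites is attached to the rest of the line with stiffness $\kappa=k_{j_1}+k_{j_2+1}$. If it were rigid and its neighbours were at rest, its variance would be
$$V_B=\frac{1-e^{-2t\kappa/|B|}}{\kappa},\tag{9}$$
where $|B|$ is its number of sites.

Let $s$ be the smallest number of springs whose removal releases a segment. Thus $s=2$ in the infinite and fixed cases, and $s=1$ in the free case. We call $B$ *separating* if it is held by $s$ springs and contains exactly one of $i,i'$. In the free case these are the segments $[j,L]$ with $i<j\le i'$. Sums $\sum_B$ run over separating segments.

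Let $\theta(y)$ be the largest solution of $\theta=1-e^{-y\theta}$. It vanishes for $y\le1$. Set
$$N(g)=a_s\,g^{-s\mu}\sum_B\theta\Big(\frac{2t}{g|B|}\Big)^{s\mu},\qquad a_s=\frac{\Gamma(1+\mu)^s}{\Gamma(1+s\mu)} .\tag{10}$$
The condition $V_B>g$ is equivalent to $g\kappa<\theta\big(2t/(g|B|)\big)$, and $\mathbb P(\kappa<u)=a_su^{s\mu}$ for $u\le1$. Therefore $N(g)=\sum_B\mathbb P(V_B>g)$ for $g\ge1$.

### B. Main results

Unless stated otherwise, the results hold for every $\mu>0$, uniformly in $i,x,t,L$.

**(i) Distribution.** Below the crossover, $G$ follows the law of $\xi_x$, which is the equilibrium law of the free line found in [5]. Precisely, for each $\delta\in(0,1)$ there is $K$ such that, if $g_*\ge K$ and $0<g\le g_*/K$,
$$(1-\delta)\,\Phi_x((1+\delta)g)\le\mathbb P(G>g)\le\Phi_x(g).\tag{11}$$

One always has $G\le4t$, so we take $g\le4t$. *In the infinite and fixed cases*,
$$\mathbb P(G>g)=N(g)+o\big(U(g)\big)\qquad\text{as } g/g_*\to\infty,\tag{12}$$
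and $N(g)\asymp U(g)$ for $g\le t$. *In the free case*, for $g\ge Kg_*$ with $K$ depending on $\delta$,
$$(1-\delta)N((1+\delta)g)\le\mathbb P(G>g)\le N((1-\delta)g)+C_\delta U(g).\tag{13}$$

For $\mu<1$, in the infinite and fixed cases, a single estimate covers the whole range $1\le g\le t$:
$$\mathbb P(G>g)\asymp\min\{1,\min(x,n)g^{-\mu}\}\;\min\{1,ng^{-\mu}\}.\tag{14}$$

The infinite line has $2\min(b,x)$ separating segments of length $b$. Equation (12) then becomes
$$\boxed{\;\mathbb P(G>g)\simeq\frac{2a_2}{g^{2\mu}}\sum_{b\ge1}\min(b,x)\,\theta\Big(\frac{2t}{gb}\Big)^{2\mu},\qquad g_*\ll g\le t.\;}\tag{15}$$
For $\mu<1$ and $1\ll x\ll\ell(t)$, there are therefore three power laws:
$$\mathbb P(G>g)\simeq\begin{cases}x\,g^{-\mu}, & x^{1/\mu}\ll g\ll t^{2\beta},\\ A_1\,x\,t\,g^{-1-2\mu}, & t^{2\beta}\ll g\ll t/x,\\ A_2\,t^2g^{-2-2\mu}, & t/x\ll g\ll t.\end{cases}\tag{16}$$
The first is the usual tail of $\xi_x$. The other two are limits of Riemann sums in (15), with
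$$A_1=4a_2\int_0^1\theta(1/y)^{2\mu}\,dy,\qquad A_2=8a_2\int_0^1y\,\theta(1/y)^{2\mu}\,dy .$$
For example, $\mu=1/2$ gives $A_1=\pi\ln2$ and $A_2=\pi\ln(27/16)$.

**(ii) Moments.** For every $p>0$,
$$\overline{G^p}\asymp T_0+T_1+T_2,\qquad T_0=\overline{\min(\xi_x,g_*)^p},\qquad T_2=\int_{g_*}^tg^{p-1}U(g)\,dg .\tag{17}$$
Here $T_1=\int_{g_*}^\infty g^{p-1}N(g)\,dg$ in the free case, and $T_1=0$ otherwise.

**For $\mu<1$**, on the infinite line at large $t$ and with $x\le\ell(t)$, this gives
$$S_q\asymp\begin{cases}x^{q/(2\mu)}, & 0<q<2\mu,\\ x\,t^{(q-2\mu)\beta}, & 2\mu<q<2+4\mu,\\ x^{2+2\mu-q/2}\,t^{q/2-2\mu}, & 2+4\mu<q<4+4\mu,\\ t^{q/2-2\mu}, & q>4+4\mu,\end{cases}\tag{18}$$
which is (5).

**For $\mu>1$**, on the infinite line at fixed $x$, $S_q$ stays bounded if $q<2\mu$. It grows as $t^{(q-2\mu)/4}$ if $2\mu<q<6\mu$, and as $t^{q/2-2\mu}$ if $q>6\mu$.

In both ranges of $\mu$, the growth exponent of $S_q^{1/q}$ for $x\ge\ell(t)$ is
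$$\beta(q)=\max\Big(\beta,\ \frac12-\frac{2\mu}q\Big).$$

The high moments have explicit amplitudes. On the infinite line, for $q>\max(2+4\mu,6\mu)$, fixed $x$ and $t\to\infty$,
$$\overline{G^p}\simeq2a_2\,I_{2\mu}(p)\,(2t)^{p-2\mu}\sum_{b\ge1}\frac{\min(b,x)}{b^{\,p-2\mu}},\qquad I_\alpha(p)=\alpha\int_0^\infty\frac{(1-e^{-u})^p}{u^{1+p-\alpha}}\,du .\tag{19}$$
For $\mu<1$ this holds throughout $x\ll\ell(t)$, and for all $x$ if $q>4+4\mu$.

**(iii) Finite line at late times.** If $s\mu<1$ and $t/L^z\to\infty$,
$$\overline G\simeq\frac{\Gamma(1+\mu)^s}{1-s\mu}\sum_B\Big(\frac{2t}{|B|}\Big)^{1-s\mu}.\tag{20}$$
If also $L\to\infty$,
$$\begin{aligned}\overline{D^{\rm free}}&\simeq\frac{\Gamma(1+\mu)}{1-\mu^2}\,L^\mu(2t)^{1-\mu}&&(\mu<1),\\ \overline{D^{\rm fixed}}&\simeq\frac{\Gamma(1+\mu)^2}{2(1+\mu)(1-4\mu^2)}\,L^{1+2\mu}(2t)^{1-2\mu}&&(\mu<\tfrac12).\end{aligned}\tag{21}$$
These exponents were predicted in [5]. The proof and the amplitudes are new.

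**(iv) Largest jump.** Let $\mu<1$, and set $G_{\max}=\max_{0\le i<R}G_i(1,t)$ on the infinite line. If $\ell(t)\ll R\ll t^{2\mu}$, then for each $u>0$,
$$\mathbb P\Big(G_{\max}\le u\,(Rt)^{1/(1+2\mu)}\Big)\to\exp\Big(-\tfrac12A_1u^{-1-2\mu}\Big).\tag{22}$$

## III. Bounds for a given realization

In this section the springs are arbitrary. Write $\|Y\|=\langle Y^2\rangle^{1/2}$. Solving (6) shows that the covariance of $h(t)$ is $f(\Lambda)$, where $f(\lambda)=(1-e^{-2t\lambda})/\lambda$. In particular, variances increase with time. For a finitely supported vector $v$,
$$\Big\|\sum_jv_jh_j\Big\|^2=\sup_u\frac{(v,u)^2}{(u,f(\Lambda)^{-1}u)},\qquad \max\Big(\lambda,\frac1{2t}\Big)\le\frac1{f(\lambda)}\le\lambda+\frac1{2t}.\tag{23}$$
Here $u$ vanishes at pinned sites, and $(u,\Lambda u)=\sum_jk_j(u_j-u_{j-1})^2$. The last inequality is equivalent to $e^{2t\lambda}\ge1+2t\lambda$. The bound $f\le2t$ gives $G\le4t$.

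### A. Upper bounds

For a segment $S$, let $\xi(S)$ be the sum of the $X_j$ over its internal springs. By Cauchy–Schwarz, $(u_j-u_{j'})^2\le\xi(S)\,(u,\Lambda u)$ for $j,j'\in S$. Hence
$$\|h_j-h_{j'}\|^2\le\xi(S).\tag{24}$$
The centre of mass $h_S=|S|^{-1}\sum_{j\in S}h_j$ therefore satisfies $\|h_j-h_S\|\le\sqrt{\xi(S)}$. Since $f\le2t$, it also satisfies $\|h_S\|^2\le2t/|S|$. Thus
$$\|h_j\|\le\sqrt{\xi(S)}+\sqrt{2t/|S|}\qquad(j\in S).\tag{25}$$
If $S$ contains a pinned site, (24) shows that the last term can be dropped.

### B. Lower bound

In the fixed case we reflect the line if necessary, so that at least $\lceil L/4\rceil$ springs lie to the right of $i'$. This is possible because $x\le(L+1)/2$.

Take $1\le w\le x$ and $1\le r\le\lceil L/4\rceil$. Let $\xi^-$ be the sum of the $X_j$ over the $w$ springs just left of $i'$, and $\xi^+$ the sum over the $r$ springs just right of it. In (23), choose $u_{i'}=1$, and let $u$ fall to zero across each of these two groups, with steps proportional to $X_j$. Set $u=0$ farther away.

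Then $u_i=0$, $(u,\Lambda u)=1/\xi^-+1/\xi^+$, and $(u,u)\le w+r-1$. Consequently
$$\frac1G\le\frac1{\xi^-}+\frac1{\xi^+}+\frac{w+r-1}{2t}.\tag{26}$$
In the free case with $i'+r>L$, we take $u=1$ on $[i',L]$, and (26) holds with $\xi^+=\infty$.

### C. Motion of a nearly rigid segment

Let $B=[j_1,j_2]$ consist of mobile sites. When (6) is summed over $B$, the internal forces cancel:
$$|B|\,\partial_th_B=-\kappa h_B+F+\sum_{j\in B}\eta_j,$$
$$F=k_{j_1}(h_B-h_{j_1}+h_{j_1-1})+k_{j_2+1}(h_B-h_{j_2}+h_{j_2+1}).$$
Without $F$, this equation defines an Ornstein–Uhlenbeck process $Y$, whose variance is exactly $V_B$. The difference is
$$h_B(t)-Y(t)=\frac1{|B|}\int_0^te^{-\kappa(t-t')/|B|}F(t')\,dt' .$$

Let $H$ be the largest value of $\|h_j(t)\|$ over the outer neighbours of $B$. By (24) and monotonicity in time, $\|F(t')\|\le\kappa\big(\sqrt{\xi(B)}+H\big)$ for $t'\le t$. It follows that $\|h_B-Y\|\le\sqrt{\xi(B)}+H$, and so
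$$\Big|\,\|h_j\|-\sqrt{V_B}\,\Big|\le2\sqrt{\xi(B)}+H\qquad(j\in B).\tag{27}$$

## IV. Finite time distribution

### A. Below the crossover

The bound $\mathbb P(G>g)\le\Phi_x(g)$ holds for every $g$, by (24).

For the lower bound in (11), choose $K_1\ge4$ such that $(1+\delta)^{-1}+5/(2K_1)\le1$. Put $r=\lceil n/K_1\rceil$ and $w=\min(x,r)$. For $K$ large we have $n\ge\varepsilon\ge K_1$, so $w+r-1\le3n/K_1$. By (26), the independent events $\xi^->(1+\delta)g$ and $\xi^+>K_1g$ together imply $G>g$. Thus
$$\mathbb P(G>g)\ge\Phi_w((1+\delta)g)\,\Phi_r(K_1g).$$
By (A2), the second factor is at least $1-\exp[1-\varepsilon/(2K_1^2)]$, which tends to one as $K\to\infty$. If $w=x$, this proves (11). If $w=r$, the first factor is at least as large as the second, and (11) follows again.

For $1\le g\le t$ we can instead take $r=\lceil n/4\rceil$ and $w=\min(x,r)$. Then $w+r-1\le n$, and (26) and (A1) give, in all three geometries,
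$$\mathbb P(G>g)\ge\Phi_w(4g)\,\Phi_r(4g)\ge c\,\min\{1,\min(x,n)g^{-\mu}\}\,\min\{1,ng^{-\mu}\}.\tag{28}$$

### B. Above the crossover: locating the weak springs

Fix $0<\gamma<1/20$, and set
$$\sigma=\gamma\sqrt g,\qquad M=\lceil2t/\sigma^2\rceil .$$
Let $J$ be the set of springs lying in $[i-2M,i+2M]$ or in $[i'-2M,i'+2M]$. Split it into $J_{\rm in}$, the springs between $i$ and $i'$, and the remainder $J_{\rm out}$. We have $|J|\le\min(8M,L+1)$ and $g\le4t$. Therefore $|J|\le C_\gamma n$ and $|J_{\rm in}|\le C_\gamma\min(x,n)$.

*Marks.* Read the springs of $J_{\rm in}$ from left to right, adding up their $X_j$. Each time the running sum exceeds $\sigma^2$, mark the current spring and reset the sum to zero. Do the same, separately, in $J_{\rm out}$. This is the stopping-time device behind the Hoffmann-Jørgensen inequality [12]. Every spring of $J$ with $X_j>\sigma^2$ is marked.

After each mark, the unread variables are independent of those already read. The probability of at least $r$ marks in $J_{\rm in}$ is therefore at most $\varphi_{\rm in}^r$, where $\varphi_{\rm in}=\Phi_{|J_{\rm in}|}(\sigma^2)$. The same holds, independently, in $J_{\rm out}$. When $g/g_*$ is large enough, (A3) applies and gives
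$$\varphi_{\rm in}\le C_\gamma\min(x,n)\,g^{-\mu},\qquad\varphi_{\rm out}\le C_\gamma\,n\,g^{-\mu}.$$

*No mark in $J_{\rm in}$.* In this case $\sqrt G\le4\sigma$. For $x<M$ this follows from (24). For $x\ge M$, apply (25) to $[i,i+M-1]$ and $[i'-M+1,i']$, which gives $\|h_i\|,\|h_{i'}\|\le2\sigma$.

*At most $s$ marks in total.* The unmarked springs of $J$ form at most four runs, so their $X_j$ sum to at most $4\sigma^2$. Cut the line at the marks. Call a piece *floating* if it has fewer than $M$ sites and no pinned site. There is at most one floating piece.

Consider a site $j$ within distance $M$ of $i$ or $i'$, and not in a floating piece. Its piece either contains a segment of $M$ sites through $j$, or is shorter and contains a pinned site. In both situations we can apply (25) to a segment whose springs are unmarked members of $J$. This gives $\|h_j\|\le3\sigma$.

There are now three possibilities:

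- Neither $i$ nor $i'$ lies in a floating piece. Then $\sqrt G\le6\sigma$.
- Both lie in it. Then $\sqrt G\le2\sigma$ by (24).
- The floating piece $B$ is separating. Then $\xi(B)\le4\sigma^2$. The outer neighbours of $B$, and whichever of $i,i'$ is outside $B$, have norm at most $3\sigma$.

In the last case, (27) and the triangle inequality give
$$\big|\sqrt G-\sqrt{V_B}\big|\le4\sigma+3\sigma+3\sigma=10\gamma\sqrt g .\tag{29}$$

*Upper bound.* The remaining configurations form the event $E$ that there is a mark in $J_{\rm in}$ and there are at least $s+1$ marks in total. Its probability is at most $\varphi_{\rm in}(\varphi_{\rm in}+\varphi_{\rm out})^s$. Since $6\sigma<\sqrt g$, outside $E$ the inequality $G>g$ requires a floating separating segment. By (29),
$$\mathbb P(G>g)\le N\big((1-10\gamma)^2g\big)+\mathbb P(E),\qquad\mathbb P(E)\le C_\gamma\,\varepsilon^{s-1}U(g).\tag{30}$$

*Lower bound.* For a separating $B$, consider the event that $V_B>(1+10\gamma)^2g$ and that the $X_j$ of all springs of $J$, other than those holding $B$, sum to at most $\sigma^2$.

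Since $V_B\le\min(1/\kappa,2t/|B|)$, on this event $|B|<M$, and the $s$ springs holding $B$ belong to $J$ and have $X_j>g$. They are then exactly the marked springs. Hence these events are disjoint for different $B$, and by (29) each of them implies $G>g$.

The two conditions defining the event are independent. The second fails with probability at most $\Phi_{|J|}(\sigma^2)\le C_\gamma\varepsilon$, by (A1). Summing over $B$ gives
$$\mathbb P(G>g)\ge(1-C_\gamma\varepsilon)\,N\big((1+10\gamma)^2g\big).\tag{31}$$

### C. Free case

For $s=1$, choose $\gamma$ small in terms of $\delta$, and then $K$ large. Equations (30) and (31) give (13).

### D. Infinite and fixed cases

There are at most $2\min(b,x)$ separating segments of length $b$. For $g'\ge g/4$, only lengths $b\le8n$ contribute to $N(g')$. There are at most $Cn\min(x,n)$ such segments. In particular, $N(g)\le CU(g)$.

The function $y\mapsto\theta(e^y)^{2\mu}$ is continuous, monotone and bounded, so it is uniformly continuous. The same count therefore gives
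$$\big|N\big((1\pm10\gamma)^2g\big)-N(g)\big|\le\omega(\gamma)\,U(g),$$
where $\omega(\gamma)\to0$ as $\gamma\to0$, and $\omega$ depends only on $\mu$. Insert this in (30) and (31) with $s=2$. Letting first $g/g_*\to\infty$ and then $\gamma\to0$ proves (12).

For $g\le t$, consider the segments $[i'-w+1,i'+r-1]$ with $1\le r\le\lceil n/4\rceil$ and $1\le w\le\min(x,\lceil n/4\rceil)$. They are separating and have length at most $n$. Each contributes at least $a_2g^{-2\mu}\theta(2)^{2\mu}$ to $N(g)$. Hence $N(g)\ge cU(g)$.

It remains to prove (14). Its lower bound is (28). For $g\ge Kg_*$, with $K$ a large constant, its upper bound follows from (12). For $g\le Kg_*$ and $\mu<1$, we have $ng^{-\mu}\asymp\varepsilon\ge c$. The right side of (14) is then comparable to $\min(1,xg^{-\mu})$, which bounds $\Phi_x(g)$ up to a constant, by (A1).

## V. Moments and largest jump

### A. General estimate

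We start from $\overline{G^p}=p\int_0^{4t}g^{p-1}\mathbb P(G>g)\,dg$. Write $n_*$ for the value of $n$ at $g_*$. Since $n_*g_*^{-\mu}\le1$, (A1) gives
$$\min(x,n_*)\,g_*^{p-\mu}\le2g_*^p\,\Phi_x(g_*)\le2T_0 .\tag{32}$$
For $g\ge g_*$, both $U(g)$ and $N(g)$ are at most $C\min(x,n_*)g_*^{-\mu}$. For fixed $K$, the interval $[g_*,Kg_*]$ therefore contributes $O(T_0)$ to $T_1$ and $T_2$.

*Upper bound in (17).* Fix a large $K\ge4$. As $\mathbb P(G>g)\le\Phi_x(g)$, the range $g\le Kg_*$ contributes at most $K^pT_0$. Above it, we use (12), or (13) with $\delta=1/2$. The function $U$ is decreasing, so $\int_{4g_*}^{4t}g^{p-1}U\,dg\le4^pT_2$. The total is at most $C(T_0+T_1+T_2)$.

*Lower bound in (17).* If $g_*\ge K$, integrating (11) gives $\overline{G^p}\ge cT_0$. If $g_*<K$, the same bound holds, because (26) with $w=r=1$ gives $G\ge2/5$. Integrating (28) over $[g_*,t]$ gives $\overline{G^p}\ge cT_2$. In the free case, (13) gives $T_1\le C\,\overline{G^p}+CT_0$. This proves (17).

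*Amplitudes.* Suppose that $T_s$ is much larger than the other terms of (17). The same splitting, with $K$ arbitrarily large and $\delta$ arbitrarily small, gives
$$\overline{G^p}\simeq p\int_{g_*}^\infty g^{p-1}N(g)\,dg .\tag{33}$$
Each term of $N(g)$ is the mass of $\{\kappa:V_B>g\}$ under the measure $d(a_s\kappa^{s\mu})$ on $(0,\infty)$. For $p>s\mu$, the substitution $u=2t\kappa/|B|$ therefore yields
$$p\int_0^\infty g^{p-1}N(g)\,dg=a_s\,I_{s\mu}(p)\sum_B\Big(\frac{2t}{|B|}\Big)^{p-s\mu}.\tag{34}$$
In each application we check that the added range $g<g_*$ contributes only $O(T_0)$.

### B. Infinite line

Here $n_*=t/g_*$, and changing variable to $n=t/g$ gives
$$T_2=t^{p-2\mu}\int_1^{n_*}\min(x,n)\,n^{2\mu-p}\,dn .\tag{35}$$
Take $\mu\ne1$ and $t$ large, so that $g_*\asymp t^{2\beta}$ and $n_*\asymp\ell(t)$.

*Short distances, $x\le\ell(t)$.* From (A1), (A3) and $\xi_x\ge x$, we obtain
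$$T_0\asymp x^{2\zeta p}+x\,g_*^{p-\mu}\qquad(p\neq\mu).$$
The integral (35) has three regimes:

- For $p<1+2\mu$, it is dominated by $n\sim n_*$, and $T_2=O(T_0)$ by (32).
- For $1+2\mu<p<2+2\mu$, it is dominated by $n\sim x$, and $T_2\asymp x^{2+2\mu-p}\,t^{p-2\mu}$.
- For $p>2+2\mu$, it is dominated by $n\sim1$, and $T_2\asymp t^{p-2\mu}$.

At the two borderline values there is at most an additional logarithm.

For $\mu<1$, the middle regime has $T_2/T_0\asymp(\ell(t)/x)^{p-1-2\mu}$. In the last regime, $T_0\le g_*^p\ll t^{p-2\mu}$ for every $x$. This proves (18).

For $\mu>1$ and fixed $x$, we must compare $t^{p-2\mu}$ with $t^{(p-\mu)/2}$. The first is larger exactly when $p>3\mu$.

*Long distances, $x\ge\ell(t)$.* Now $T_0\asymp t^{2\beta p}$. By (35) and (32), $T_2=O(T_0)$ for $p<2+2\mu$, while $T_2\asymp t^{p-2\mu}$ for $p>2+2\mu$. This gives the stated $\beta(q)$.

*Amplitudes.* These comparisons show that $T_2/T_0\to\infty$ under the conditions of (19). This includes $\mu=1$, where at fixed $x$ one has $T_0\asymp(t\ln t)^{(p-1)/2}$ and $p>3$.

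Since $N\le CU$, the range $g<g_*$ contributes at most $Cxn_*g_*^{p-2\mu}$ to (34) when $p>1+2\mu$. When $p>2+2\mu$, it also contributes at most $Cn_*^2g_*^{p-2\mu}$. By (32), this is $O(T_0)$ in each case stated. Equations (33) and (34) give (19).

### C. Finite line

Let $\mu<1$. For $t\ll L^z$, the quantities $g_*$, $T_0$ and $T_2$ equal those of the infinite line. Moreover, $T_1=0$ if $i'$ is farther than $2n_*$ from a free end. Under these conditions (18) also holds on a finite line.

For $t\gg L^z$ we have $n_*=L$ and $g_*\asymp L^{1/\mu}\ll t/L$. With $p=1$,
$$T_0\asymp xL^{1/\mu-1},\qquad T_2=xL\int_{g_*}^{t/L}g^{-2\mu}\,dg+O\big(xL\,(t/L)^{1-2\mu}\big).$$

*In the fixed case*, this gives $\overline G\asymp xL^{1/\mu-1}$ for $1/2<\mu<1$, and $\overline G\asymp xL\ln(t/L^3)$ for $\mu=1/2$. For $\mu<1/2$, the term $T_2\asymp xL^{2\mu}t^{1-2\mu}$ dominates.

*In the free case*, each of the $x$ separating segments has length at most $L$. Hence $T_1\ge cx(t/L)^{1-\mu}$. This dominates $T_0$ and $T_2$, because $L(t/L)^{-\mu}\to0$.

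In both cases $N(g)\le CxL^{s-1}g^{-s\mu}$. For $s\mu<1$, the range $g<g_*$ thus contributes $O(T_0)$ to (34). Since $I_\alpha(1)=\Gamma(1+\alpha)/(1-\alpha)$, Eqs. (33) and (34) give (20), uniformly in $i$ and $x$.

To obtain $\overline D$, write $\langle h_j^2\rangle$ as the value of $G$ between $j$ and the nearest pinned site. The separating segments are then those held by $s$ springs that contain $j$. On summing (20) over $j$, a segment of length $b$ is counted $b$ times.

There is one such segment of each length in the free case, and there are $L+1-b$ in the fixed case. The sums
$$\frac1L\sum_{b=1}^Lb^\mu\simeq\frac{L^\mu}{1+\mu},\qquad\frac1L\sum_{b=1}^L(L+1-b)\,b^{2\mu}\simeq\frac{L^{1+2\mu}}{(1+2\mu)(2+2\mu)}$$
then give (21).

### D. Largest jump in one sample

Take $x=1$ and $g=u(Rt)^{1/(1+2\mu)}$. The assumptions of (22) imply
$$\varepsilon\to0,\qquad 1\ll n\ll R,\qquad RU(g)=u^{-1-2\mu}.$$
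By (30), the probability that $E$ occurs for some $i\in[0,R)$ tends to zero.

Let $Z(g)$ count the segments with $V_B>g$ that are held by at least one of the springs $1,\dots,R$. Outside the events $E$,
$$Z\big((1+10\gamma)^2g\big)\ge1\ \Longrightarrow\ G_{\max}>g\ \Longrightarrow\ Z\big((1-10\gamma)^2g\big)\ge1 .$$
The second implication is the argument leading to (30). For the first, choose $i\in[0,R)$ so that spring $i+1$ holds the segment. Both holding springs are marked, and one of them is in $J_{\rm in}$. Outside $E$ there is no other mark, so (29) applies.

For each length $b\le2n$ there are $R+b\simeq R$ candidate segments. Therefore
$$\overline{Z(g)}\simeq R\,a_2\,g^{-2\mu}\sum_b\theta(2n/b)^{2\mu}\to\tfrac12A_1u^{-1-2\mu}.$$

We use the following form of Theorem 1 of [13]. Let $Z$ be a finite sum of indicators, each independent of the family of indicators outside a given neighbourhood of it. Then
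$$\big|\mathbb P(Z=0)-e^{-\overline Z}\big|\le b_1+b_2 .$$
Here $b_1$ is the sum of the products of the two probabilities over ordered neighbouring pairs, including the diagonal. The term $b_2$ is the sum of the joint probabilities over ordered pairs of distinct neighbours.

Call two candidate segments neighbours if they share a holding spring. There are $O(Rn^2)$ neighbouring pairs. Each product of probabilities is at most $g^{-4\mu}$. Each joint probability is at most $g^{-3\mu}$, because it requires three springs with $X_j>g$. Thus
$$b_1+b_2=O(Rn^2g^{-3\mu})=O(\varepsilon)\to0 .$$
Applying this at the two levels $(1\pm10\gamma)^2g$, and letting $\gamma\to0$, proves (22).

## VI. Discussion

For $\mu<1$, the four branches of (18) correspond to four kinds of configuration. Low moments see typical pieces of the line. The next ones see one jump of size $t^\beta$, as proposed in [5]. For $2+4\mu<q<4+4\mu$, they see floating segments with length of order $x$. The highest moments see floating segments of a few monomers.

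The comparison with [5] is as follows.

- The predicted scaling laws for $\overline G$, and the late-time growth of $\overline D$, are now proved, including their dependence on the boundary conditions. As a check, let $t\to\infty$ in (10) for the fixed line. This gives $a_2\,x(L+1-x)\,g^{-2\mu}$, which agrees at large $L$ with the equilibrium tail in Appendix B of [5], including the constant.

- The scale $t^{2\beta}$ is not a cutoff. It separates two power laws, which is compatible with the numerical collapse reported in [5]. Equation (4) holds for $2\mu<q<2+4\mu$ and fails for $q>2+4\mu$. When $\mu<1/2$, the fourth moment is already affected. At $\mu=0.4$ and fixed $x$, it grows as $t^{6/5}$ instead of $t^{8/7}$.

- The effect is present in a single typical sample. By (22), the largest root mean square jump in a window $\ell(t)\ll R\ll t^{2\mu}$ is of order $(Rt)^{1/(2+4\mu)}$, which is much larger than $t^\beta$.

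- The regime $\mu>1$ has EW scaling only for low moments. At fixed distance the time exponent changes at $q=2\mu$ and $q=6\mu$. The growth exponent $\beta(q)$ leaves the value $1/4$ at $q=8\mu$.

We have not obtained the exact crossover function at $g\asymp g_*$. For $\mu<1$, Eq. (14) fixes the probability there only up to constants. The moments of order $2\mu<q<2+4\mu$ are dominated by this region, so we have determined their exponents but not their amplitudes.

## Appendix A: Sums of Pareto variables

The following estimates are classical; see [14] for sharper versions. We give short proofs of the forms used above. For $r\ge1$ and $g\ge1$,
$$\tfrac12\min(1,rg^{-\mu})\le\Phi_r(g)\le\frac{r\,m(g)}g,\tag{A1}$$
$$1-\Phi_r(g)\le\exp\Big(1-\frac{r\,m(g)}{2g}\Big),\tag{A2}$$
$$\Phi_r(g)\le C\,r\,g^{-\mu}\qquad\text{if }r\,m(g)\le c_0\,g,\tag{A3}$$
where $c_0>0$ depends only on $\mu$. Equation (A2) holds for all $g>0$.

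The lower bound in (A1) follows from $\Phi_r(g)\ge1-(1-g^{-\mu})^r$. For the upper bound, note that $\xi_r>g$ implies $\sum_j\min(X_j,g)\ge g$, and use Markov's inequality.

For (A2), write $\mathbb P(\xi_r\le g)\le e\,\big(\overline{e^{-X/g}}\big)^r$ and use $1-e^{-y}\ge\frac12\min(y,1)$.

For (A3), suppose that $y\ge1$ and $r\,m(y)\le y/2$. Chebyshev's inequality for the truncated sum gives
$$\Phi_r(y)\le4r\,y^{-2}\;\overline{\min(X,y)^2}.$$
If $\mu<2$, the last average is at most $Cy^{2-\mu}$. Taking $y=g$ proves (A3) with $c_0=1/2$.

If $\mu\ge2$, the average is at most $1+2\ln y\le4\sqrt y$. Since $r\le y/2$, we get $\Phi_r(y)\le8y^{-1/2}$. Put $\nu=\lceil2\mu\rceil$, $y=g/(2\nu)$ and $c_0=1/(4\nu)$, and mark the variables as in Section IV B with threshold $y$.

If no $X_j$ exceeds $y$, each completed run, including its mark, sums to at most $2y$. The final incomplete run sums to at most $y$. The event $\xi_r>g$ then requires at least $\nu$ marks. Hence
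$$\Phi_r(g)\le r\,y^{-\mu}+\big(8y^{-1/2}\big)^\nu\le C\,r\,g^{-\mu}.$$

## References

[1] S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. Lond. A **381**, 17 (1982).

[2] J. M. López and M. A. Rodríguez, Phys. Rev. E **54**, R2189 (1996).

[3] J. Krug, Phys. Rev. Lett. **72**, 2907 (1994).

[4] J. M. López, M. A. Rodríguez and R. Cuerno, Phys. Rev. E **56**, 3993 (1997).

[5] M. Bernard, P. Le Doussal, A. Rosso and C. Texier, *Anomalous scaling of heterogeneous elastic lines: a new picture from sample to sample fluctuations*, Phys. Rev. E **110**, 014104 (2024), arXiv:2312.11073.

[6] M. Bernard, *Fluctuations and multifractality in stochastic models of interface growth and population dynamics*, PhD thesis, arXiv:2609.34468 (2026).

[7] M. Bernard and C. Texier, Phys. Rev. E **113**, 014143 (2026), arXiv:2506.18693.

[8] M. Bernard, J. L. Iguain, A. Kolton and A. Rosso, *Origins of faceted anomalous scaling*, arXiv:2610.26356 (2026).

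[9] S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981).

[10] S. Andres, D. A. Croydon and T. Kumagai, *Heat kernel fluctuations and quantitative homogenization for the one-dimensional Bouchaud trap model*, arXiv:2310.11115.

[11] L. R. G. Fontes and P. Mathieu, Probab. Theory Relat. Fields **134**, 565 (2006).

[12] J. Hoffmann-Jørgensen, Studia Math. **52**, 159 (1974).

[13] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989).

[14] S. V. Nagaev, Ann. Probab. **7**, 745 (1979).
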